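\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[breaklinks]{hyperref}

\newcommand{\Spec}{\mathcal{S}}
\newcommand{\Impl}{\mathcal{I}}
\newcommand{\Aut}{\mathcal{A}}
\newcommand{\Queue}{\mathsf{Queue}}
\newcommand{\Stack}{\mathsf{Stack}}
\newcommand{\Register}{\mathsf{Register}}
\newcommand{\Mutex}{\mathsf{Mutex}}
\newcommand{\Put}{\mathit{Put}}
\newcommand{\Get}{\mathit{Get}}
\newcommand{\Emp}{\mathit{Empty}}
\newcommand{\call}{\mathtt{call}\,}
\newcommand{\ret}{\mathtt{ret}\,}
\newcommand{\last}{\mathtt{last}}
\newcommand{\without}{\smallsetminus}

\title{A Short Proof of the Reduction from Linearizability to State
Reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Bouajjani, Emmi, Enea and Hamza reduced the verification of concurrent queues,
stacks, registers and mutexes to a reachability question: a data-independent
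implementation is linearizable exactly when none of its executions is accepted
by a fixed finite automaton. Their proof describes each object by inductive
rules, and establishes two properties of every rule by separate arguments.

We give a direct proof. A minimal non-linearizable execution cannot be cut into
an earlier and a later part, and this quickly places it in one of six regular
classes over three data values. The proof also repairs the stack case, where
the original characterization of violations is incomplete. Minimal violations
give the general theorem on inductively defined objects as well.
\end{abstract}

\section{Introduction}

A concurrent queue or stack is correct when its clients cannot tell it from one
whose operations take effect one at a time. Linearizability~\cite{HW90} makes
this precise: the operations of each execution must admit an ordering that
respects real time and that the sequential specification allows. The search for
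this ordering makes verification difficult. For arbitrary specifications the
problem is undecidable, even when each of the unboundedly many threads has
finitely many states~\cite{BEEH13}.

Bouajjani, Emmi, Enea and Hamza~\cite{BEEH15} found that the search can be
avoided for the most common objects. If $\Spec$ specifies a queue, a stack, a
register or a mutex, there is a finite automaton $\Aut$ such that
\begin{equation}
  \label{eq:main}
  \Impl \text{ is linearizable with respect to } \Spec
  \iff \Impl \cap \Aut = \emptyset
\end{equation}
for every data-independent implementation $\Impl$. Their argument has two
layers. A general theorem derives~\eqref{eq:main} for objects given by
inductive rules, under two hypotheses called step-by-step linearizability and
co-regularity. Most of the work then goes into checking both hypotheses for
each rule of each object, by analyzing cycles in several auxiliary graphs.

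In this work we prove~\eqref{eq:main} for the four objects without rules and
without those hypotheses. We consider a non-linearizable execution from which
no data value can be deleted. Its values cannot be divided into an earlier and
a later group, since linearizations of the two groups could be concatenated.
This observation settles registers, mutexes, and the operations that report an
empty queue or stack. One further paragraph handles the order of a stack, and
another the order of a queue.

Our contributions are:
\begin{itemize}
\item a self-contained proof of~\eqref{eq:main} for the four objects, which
  does not need the assumption of~\cite{BEEH15} that implementations are closed
  under advancing calls and delaying returns,
\item a correct automaton for the stack, together with a three-value violation
  that the stack characterization of~\cite{BEEH15} misses, and
\item a proof of the general theorem of~\cite{BEEH15} from the same notion of
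  minimal violation.
\end{itemize}
Several ingredients come from work on checking a single execution. We credit
them in Section~\ref{sec:related}.

Sections~\ref{sec:lin} and~\ref{sec:objects} fix the definitions.
Section~\ref{sec:reduction} proves the reduction for the four objects, and
Section~\ref{sec:rules} proves the general theorem.
Section~\ref{sec:decidability} derives decidability. It also explains why one
consequence stated in~\cite{BEEH15}, an EXPSPACE bound with unboundedly many
threads, is not recovered for stacks. The appendix contains the stack
counterexample; the reduction does not depend on it.

\section{Linearizability}
\label{sec:lin}

We use the setting of~\cite{BEEH15}. There is a set of \emph{data values} and a
finite set of \emph{methods}, some of which are \emph{input} methods. A
\emph{method event} $m(x)$ pairs a method with its argument or result, and a
\emph{sequential execution} is a finite sequence of method events. A
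\emph{specification} $\Spec$ is a set of sequential executions, whose members
we call \emph{legal}.

\begin{definition}
An \emph{execution} is a finite sequence of actions $\mathtt{call}_o\, m(x)$
and $\mathtt{ret}_o\, m(x)$. Each \emph{operation} $o$ that appears in it has
exactly one call and one later return, with the same method event. An
\emph{implementation} is a set of executions.
\end{definition}

Thus executions are completed, as in~\cite{BEEH15}. An operation \emph{happens
before} another if it returns before the other is called.

\begin{definition}
A \emph{linearization} of an execution $e$ is an ordering of its operations
that extends happens-before, read as a sequence of method events. We call $e$
\emph{linearizable}, and write $e \sqsubseteq \Spec$, if it has a linearization
in $\Spec$. We write $\Impl \sqsubseteq \Spec$ if $e \sqsubseteq \Spec$ for all
$e \in \Impl$.
\end{definition}

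Number the actions of $e$ by $1,2,\dots$. An ordering $o_1,\dots,o_n$ is a
linearization exactly when there are increasing real \emph{points}, the $k$th
lying strictly between the call and the return of $o_k$. Such points clearly
respect happens-before. Conversely, add $k/(n+1)$ to the position of the latest
call among $o_1,\dots,o_k$ to get the $k$th point. This remains true when some
operations are deleted and the remaining actions keep their numbers.

A \emph{projection} of an execution, or of a sequential execution, keeps only
the operations whose values lie in a given set. The projection $e \without x$
erases the value $x$. A \emph{renaming} is any map from values to values,
applied to every operation. An execution is \emph{differentiated} if no input
method is called twice with the same value.

\begin{definition}
An implementation is \emph{data independent} if it is closed under renaming and
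each of its executions is a renaming of one of its differentiated executions.
\end{definition}

\begin{definition}
A \emph{minimal violation} is a differentiated execution that is not
linearizable, although all its proper projections are.
\end{definition}

\begin{lemma}
\label{lem:minimal}
Let $\Spec$ be closed under projection and renaming. Then projections and
renamings of linearizable executions are linearizable. If $\Impl$ is data
independent and $\Impl \not\sqsubseteq \Spec$, then some differentiated
execution of $\Impl$ projects to a minimal violation.
\end{lemma}

\begin{proof}
For the first claim, project or rename a legal linearization. Hence a
non-linearizable execution of $\Impl$ is a renaming of a non-linearizable
differentiated one. Take a shortest non-linearizable projection of the latter.
\qed
\end{proof}

Automata are finite and nondeterministic. They read actions over finitely many
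values and do not see operation identifiers. We write $\Impl \cap \Aut$ for the
set of executions of $\Impl$ that $\Aut$ accepts.

\section{Four Data Structures}
\label{sec:objects}

In this section and the next, data values are natural numbers and the four
objects share their method names. The only input method is $\Put$, which stands
for enqueue, push, write or lock. The method $\Get$ stands for dequeue, pop,
read or unlock. The method $\Emp$ is a dequeue or pop that finds no element.
\begin{itemize}
\item In $\Queue$ and $\Stack$ the state is a list, initially empty. $\Put(x)$
  appends $x$. $\Get(x)$ requires the first element (for $\Queue$) or the last
  element (for $\Stack$) to be $x$, and removes it. $\Emp(x)$ requires the list
  to be empty.
\item $\Register$ consists of the concatenations of blocks
  $\Put(x)\,\Get(x)^*$.
\item $\Mutex$ consists of the concatenations of blocks $\Put(x)\,\Get(x)$,
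  possibly followed by one block $\Put(x)$. As in~\cite{BEEH15}, $x$ is a ghost
  value that ties an unlock to its lock.
\end{itemize}
All four specifications are closed under projection and renaming, as one sees
by projecting or renaming the lists or the blocks. If $u$ and $v$ are legal,
then so is $uv$, provided that $\Spec = \Register$ or that $u$ has as many
$\Get$ events as $\Put$ events.

The value of an $\Emp$ operation is a dummy which implementations
ignore~\cite{BEEH15}, so it can be changed freely. We therefore take it as part
of being differentiated that each $\Emp$ operation has a value of its own.

\section{Reducing Linearizability to State Reachability}
\label{sec:reduction}

Let $\Spec$ be one of the four specifications. We first list six regular
classes of non-linearizable executions. We then show that every minimal
violation can be renamed into one of them.

In a word of actions, a value $x$ is \emph{stranded} if
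$\Spec \neq \Register$ and the word contains $\call\Put(x)$ but no
$\call\Get(x)$. Define
\begin{align*}
  \alpha_x &= \text{the position of the first return on $x$
    ($\infty$ if there is none)},\\
  \beta_x &= \text{the position of the last call on $x$
    ($0$ if there is none)},
\end{align*}
except that $\beta_x = \infty$ when $x$ is stranded. The \emph{core} of $x$ is
the interval $[\alpha_x,\beta_x)$, which may be empty. In a differentiated
execution it is the period during which the object has to hold $x$.

\subsection{Six Regular Classes of Violations}

Let $w$ be a word of actions on the values $1,2,3$. For $i \in \{1,2\}$, let
$c_i(w)$ be the number of actions $\ret\Put(i)$ in $w$ minus the number of
actions $\call\Get(i)$. A factorization $w = w_1w_2w_3$ is \emph{covered} if
\begin{itemize}
\item $c_1(v), c_2(v) \in \{0,1,2\}$ for every prefix $v$ of $w_1w_2$, and
\item $c_1(v) + c_2(v) > 0$ for every such prefix with $|v| \geq |w_1|$.
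\end{itemize}
Each of the following patterns applies to the objects named with it.
\begin{description}
\item[P1] (all four) Some $\ret\Get(1)$ has no $\call\Put(1)$ before it.
\item[P2] (all but $\Register$) There is exactly one $\call\Put(1)$, and there
  are at least two actions $\call\Get(1)$.
\item[P3] ($\Register$, $\Mutex$) There is exactly one $\call\Put(1)$ and
  exactly one $\call\Put(2)$, and both $\alpha_1 < \beta_2$ and
  $\alpha_2 < \beta_1$.
\item[P4] ($\Queue$) Some $\ret\Put(1)$ has no $\call\Put(2)$ before it, and
  some $\ret\Get(2)$ has no $\call\Get(1)$ before it.
\item[P5] ($\Queue$, $\Stack$) There is exactly one $\call\Emp(2)$, and in some
  covered factorization $w_2$ contains both this call and a $\ret\Emp(2)$.
\item[P6] ($\Stack$) We have $c_2(w) = 0$, and in some covered factorization
  $w_1$ has no action on $1$ and $w_3$ has no action on $2$.
\end{description}
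Inserting or erasing actions on $3$ does not affect whether a word matches a
pattern.

All six patterns are regular. The first four count letters up to two and
compare first and last occurrences. For P5 and P6, an automaton guesses the
factorization and keeps $c_1$ and $c_2$ in its state until the end of $w_2$; in
P6, $c_2$ does not change afterwards. Let $\Aut_\Spec$ accept the words that
match a pattern for $\Spec$.

\begin{lemma}
\label{lem:sound}
No execution accepted by $\Aut_\Spec$ is linearizable.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:minimal} we may erase the value $3$. Suppose that the
remaining execution $w$ has a legal linearization.

Under P1, some $\Get(1)$ has no $\Put(1)$ before it in the linearization. Under
P2, the value $1$ is removed more often than it is inserted. Under P4, the
first $\Put$ carries $1$ while the first $\Get$ carries $2$. None of these is
legal. Under P3 the linearization has two blocks, and by symmetry we may assume
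that the block of $1$ comes first. Then $1$ is not stranded, and no operation
on $2$ happens before one on $1$. So $\beta_1 < \alpha_2$, a contradiction.

For P5 and P6, fix points for the linearization. At any time $\tau$, every
$\Put$ that has returned has taken effect, and every $\Get$ that has taken
effect has been called. So the list has at least $c_1(v)+c_2(v)$ elements,
where $v$ is the prefix of length $\lfloor\tau\rfloor$. It is therefore
nonempty from time $|w_1|$ to time $|w_1w_2|$. Under P5 this period contains
the point of an $\Emp$ operation, which is impossible. Under P6 the bottom
element of the stack at time $|w_1|$ is a $2$, and it is still there at time
$|w_1w_2|$. But by then all operations on $2$ have returned, and $c_2(w)=0$
says that every $2$ has been popped.
\qed
\end{proof}

\subsection{Classification of Minimal Violations}

For a minimal violation $e$, let $s = \min_x \alpha_x$ and
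$t = \max_x \beta_x$, where $x$ ranges over the values of $e$. Thus $s$ is the
position of the first return. Likewise $t$ is the position of the last call, or
$\infty$ if some value is stranded. Fig.~\ref{fig:stack} shows an example.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.8cm,y=0.75cm]
\scriptsize
\draw[|-|] (1,0) -- node[above] {$\Put(a)$} (3,0);
\draw[dashed] (3,0) -- (6,0);
\draw[|-|] (6,0) -- node[above] {$\Get(a)$} (9,0);
\draw[|-|] (2,-1) -- node[above,pos=0.65] {$\Put(b)$} (5,-1);
\draw[dashed] (5,-1) -- (8,-1);
\draw[|-|] (8,-1) -- node[above] {$\Get(b)$} (10,-1);
\draw[|-|] (4,-2) -- node[above] {$\Put(c)$} (7,-2);
\draw[dashed] (7,-2) -- (11,-2);
\draw[|-|] (11,-2) -- node[above,pos=0.65] {$\Get(c)$} (12,-2);
\draw[dotted] (3,0.6) -- (3,-2.4) node[below] {$s$};
\draw[dotted] (11,0.6) -- (11,-2.4) node[below] {$t$};
\end{tikzpicture}
\caption{A minimal violation for $\Stack$. The cores (dashed) cover $[s,t)$,
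but no value can stay at the bottom for the whole period. Renaming $a$ and $b$
to $2$, and $c$ to $1$, gives P6.}
\label{fig:stack}
\end{figure}

\begin{lemma}
\label{lem:cut}
Let $e$ be a minimal violation with at least two values.
\begin{enumerate}
\item[(a)] For every partition of its values into nonempty sets $X$ and $Y$,
  there are $x \in X$ and $y \in Y$ with $\alpha_y < \beta_x$.
\item[(b)] Every value $x$ of $e$ satisfies $s < \beta_x$ and $\alpha_x < t$.
\item[(c)] The cores cover $[s,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise $\beta_x < \alpha_y$ for all $x \in X$ and $y \in Y$. Then no
value of $X$ is stranded, and no operation on $Y$ happens before one on $X$. By
minimality, the projections to $X$ and to $Y$ have legal linearizations. Their
concatenation is a legal linearization of $e$, a contradiction.

(b) Apply (a) with $X = \{x\}$, and then with $Y = \{x\}$.

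(c) Let $s \leq \tau < t$. The set $X = \{x \mid \alpha_x \leq \tau\}$ is
nonempty. If it contains all the values, then $\tau$ lies in the core that ends
at $t$. Otherwise (a) gives $\alpha_x \leq \tau < \alpha_y < \beta_x$ for some
$x$ and $y$.
\qed
\end{proof}

\begin{lemma}
\label{lem:complete}
Every minimal violation $e$ has a renaming that $\Aut_\Spec$ accepts.
\end{lemma}

\begin{proof}
In each case we say which values are renamed to $1$ and to $2$. All others are
renamed to $3$.

If $e$ has a single value, rename it to $1$. A lone $\Emp$ is legal, so $e$
consists of $\Get$ operations and at most one $\Put$. Unless P1 or P2 applies,
the $\Put$ exists, it can be ordered first, and the resulting linearization is
legal.

From now on $e$ has at least two values, and (a)--(c) refer to
Lemma~\ref{lem:cut}. Let $p$ be the value with $\alpha_p = s$.

\medskip\noindent\emph{Registers and mutexes.}
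By (a) with $X = \{p\}$, some $q \neq p$ has $\alpha_q < \beta_p$. By (b),
$\alpha_p < \beta_q$. Renaming $p$ to $1$ and $q$ to $2$ gives P3.

\medskip\noindent\emph{A covered factorization for queues and stacks.}
The projection to any one value $x$ is linearizable. So it is a lone $\Emp$, a
lone $\Put$, or a $\Put$ with a $\Get$ that does not happen before it. Hence,
if the core of $x$ is nonempty, then $\Put(x)$ returns at $\alpha_x$, and
either $\Get(x)$ is called at $\beta_x$ or $x$ is stranded. By (b), this
applies to $p$.

Using (c), choose an inclusion-minimal set $V$ of values whose cores cover
$[s,t)$. These cores are nonempty. No point lies in three of them, because
among three intervals with a common point, one is contained in the union of the
other two. Write $e = e_1e_2e_3$, where $e_1$ holds the positions up to $s$ and
$e_3$ the positions from $t$ on, if any. Rename $V$ into $\{1,2\}$ in any way,
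and rename the values of all other $\Put$ and $\Get$ operations to $3$. On the
prefix of length $\tau$, the counter $c_i$ is the number of values of $V$ that
are renamed to $i$ and whose cores contain $\tau$. So the factorization is
covered.

\medskip\noindent\emph{Queues and stacks with an operation $\Emp(z)$.}
This operation is called at $\beta_z$ and returns at $\alpha_z$, so by (b) both
actions lie in $e_2$. Renaming $V$ to $1$ and $z$ to $2$ gives P5.

\medskip\noindent\emph{Stacks without $\Emp$.}
Suppose that $\Put(x)$ is called before $s$, so that no operation happens
before it. Let $u$ be a legal linearization of $e \without x$. If $x$ were
stranded, $\Put(x)\,u$ would be a legal linearization of $e$. If $\Get(x)$
returned after $t$, then no value would be stranded and no call would follow
this return, so $\Put(x)\,u\,\Get(x)$ would be one. Hence $\Get(x)$ exists and
returns before $t$. Now rename $x \in V$ to $2$ if $\Put(x)$ is called before
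$s$, and to $1$ otherwise. Then $e_1$ has no action on $1$, $e_3$ has no action
on $2$, and $c_2$ ends at $0$. This is P6.

\medskip\noindent\emph{Queues without $\Emp$.}
There is a $\Get$, since otherwise every linearization is legal. Let $\Get(q)$
be the first one to return, at position $d$. We claim that
\begin{equation}
  \label{eq:front}
  \text{no $x$ has both $\Put(x)$ called before $s$ and $\Get(x)$ called
  before $d$.}
\end{equation}
Suppose that $x$ does. Take a legal linearization $uv$ of $e \without x$, where
$u$ consists of the operations with points before $d$. Let $u_{\Put}$ and
$u_{\Get}$ be the subsequences of $\Put$ and of $\Get$ operations in $u$, and
consider
\[
  \Put(x)\; u_{\Put}\; \Get(x)\; u_{\Get}\; v .
\]
This is a linearization of $e$. Indeed, nothing happens before $\Put(x)$. The
operations of $\Get(x)\,u_{\Get}$ are called before $d$ and return no earlier
than $d$, so they can be given points just before $d$, after those of
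$u_{\Put}$. It is also legal: compared with $uv$, the value $x$ has been added
at the front of both the enqueue order and the dequeue order, and every $\Get$
still follows its $\Put$. This contradiction proves~\eqref{eq:front}.

By~\eqref{eq:front}, $\Put(q)$ is not called before $\Put(p)$ returns at $s$,
and $\Get(p)$ is not called before $\Get(q)$ returns at $d$. In particular
$p \neq q$. Renaming $p$ to $1$ and $q$ to $2$ gives P4.
\qed
\end{proof}

\begin{theorem}
\label{thm:four}
Let $\Spec$ be $\Queue$, $\Stack$, $\Register$ or $\Mutex$. For every
data-independent implementation $\Impl$,
\[
  \Impl \sqsubseteq \Spec \iff \Impl \cap \Aut_\Spec = \emptyset .
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:sound} gives the implication from left to right. If
$\Impl \not\sqsubseteq \Spec$, then by Lemma~\ref{lem:minimal} some
$e \in \Impl$ projects to a minimal violation. Rename the values of this
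violation as in Lemma~\ref{lem:complete}, and all other values of $e$ to $3$.
The resulting execution belongs to $\Impl$ and is accepted by $\Aut_\Spec$.
\qed
\end{proof}

\section{Inductively-Defined Data Structures}
\label{sec:rules}

The reduction is stated in~\cite{BEEH15} for every object defined by rules that
satisfy two hypotheses. Theorem~\ref{thm:four} does not use that statement, but
Lemma~\ref{lem:minimal} gives it too. We recall the definitions.

A \emph{rule} $R$ consists of an expression and a guard over variables
$u_1,\dots,u_k$. The expression is a product of these variables, once each and
in order, and of factors $m$ or $m^*$, where $m$ is a method. The guard is a
conjunction of conditions of two kinds: that $u_j$ uses only methods from a
given set, or that each event of a given method in $u_j$ shares its value with
another event of $u_j$. To apply $R$ to a sequential execution with
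\emph{witness} $x$, factor it as $u_1\cdots u_k$ so that the guard holds. Then
evaluate the expression, replacing $m$ by $m(x)$ and $m^*$ by any number of
copies of $m(x)$. Let $M(R)$ be the set of all results of applying $R$ to
arbitrary sequential executions.

A \emph{data structure} is a list of rules $R_0,\dots,R_n$, where $R_0$ is the
base rule that produces only the empty sequence $\epsilon$. Let $\Spec_i$ be
the set of sequences derived from $\epsilon$ by applying $R_0,\dots,R_i$ in
this order, each any number of times, and let $\Spec = \Spec_n$. Guards survive
renaming and projection. So $\Spec$ is closed under both: rename a derivation,
or project it and drop the steps whose witness is erased.

The rules are required to be \emph{non-ambiguous}. This means that a
permutation-invariant map $\last$ assigns a rule to every sequential execution,
in such a way that
\begin{itemize}
\item every derivation of $u \in \Spec$ ends with $\last(u)$, and
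\item if $v \in \Spec$ is a permutation of a projection of $u$, then $\last(v)$
  comes no later in the list than $\last(u)$.
\end{itemize}
For an execution $e$, let $\last(e)$ be the value of $\last$ on its
linearizations. Every application of a rule other than $R_0$ inserts at least
one event, since otherwise that rule could also end a derivation of $\epsilon$.

\begin{definition}
A data structure is \emph{step-by-step linearizable} if the following holds for
all $i$ and all differentiated $e$: if $e$ has a linearization in $M(R_i)$ with
witness $x$, and $e \without x \sqsubseteq \Spec_i$, then
$e \sqsubseteq \Spec_i$.
\end{definition}

\begin{definition}
An execution $e$ is \emph{$R$-bad} if $\last(e) = R$ and
$e \not\sqsubseteq M(R)$. A data structure is \emph{co-regular} if each rule
$R$ has an automaton $\Aut_R$ such that, for every data-independent $\Impl$, we
have $\Impl \cap \Aut_R \neq \emptyset$ exactly when some differentiated
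execution of $\Impl$ has an $R$-bad projection.
\end{definition}

\begin{theorem}
\label{thm:rules}
Let $\Spec$ be a step-by-step linearizable and co-regular data structure, and
let $\Aut$ be the union of the automata $\Aut_R$. For every data-independent
implementation $\Impl$,
\[
  \Impl \sqsubseteq \Spec \iff \Impl \cap \Aut = \emptyset .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:minimal}, it suffices to show that linearizable executions
are not bad and that minimal violations are bad. If $e$ has a linearization
$u \in \Spec$, the final step of a derivation of $u$ shows that
$u \in M(\last(e))$, so $e$ is not bad. Now let $e$ be a minimal violation, let
$R_i = \last(e)$, and suppose that $e$ has a linearization in $M(R_i)$ with
witness $x$. Since $e$ is nonempty, $i > 0$ and $x$ occurs in $e$. So
$e \without x$ has a linearization $v \in \Spec$, and $v \in \Spec_i$ by
non-ambiguity. Step-by-step linearizability gives $e \sqsubseteq \Spec_i$, a
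contradiction.
\qed
\end{proof}

\section{Decidability and Complexity}
\label{sec:decidability}

Consider the programs studied in~\cite{BEEH15}. They have finitely many shared
variables, and finitely many local variables per method. Variables hold
Booleans or data values, and data values are copied but never tested, so the
programs are data independent.

Once the data are restricted to the values that the automaton reads, each
thread has finitely many states. The product of the program and the automaton
is then a Petri net. It has one token for each pending operation, and further
tokens for the shared variables and the state of the automaton. The program
fails to be linearizable exactly when the net can reach one of the finitely
many markings in which the automaton accepts and no operation is pending.
Reachability of a marking is decidable~\cite{Mayr84}. If the number of threads
is fixed, a configuration of the product has polynomial size, and a run can be
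guessed step by step.

\begin{corollary}
For these programs and any fixed specification as in Theorem~\ref{thm:four}
or~\ref{thm:rules}, linearizability is decidable with unboundedly many threads,
and is in PSPACE with a fixed number of threads.
\end{corollary}

For unboundedly many threads, an EXPSPACE bound is derived in~\cite{BEEH15}
from Petri net coverability~\cite{Rackoff78}. Coverability cannot test that no
operation is pending. It is assumed there, however, that every run can be
completed by appending returns. The test is then redundant whenever the
language of the automaton is closed under appending returns. The patterns
P1--P5 have this property, so the reduction to coverability holds for queues,
registers and mutexes. The pattern P6 lacks it, and we do not obtain the
EXPSPACE bound for stacks. We show in the appendix that no other choice of
automaton would restore this argument.

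\begin{proposition}
\label{prop:returns}
If an automaton $\Aut$ satisfies~\eqref{eq:main} for $\Stack$ and all
data-independent implementations, then its language is not closed under
appending return actions.
\end{proposition}

\section{Related Work}
\label{sec:related}

The reduction proved in Theorems~\ref{thm:four} and~\ref{thm:rules} is due to
Bouajjani et al.~\cite{BEEH15}. From that paper we also take the renaming to
three values, the thinned chain of values that covers an $\Emp$ operation, and
the Petri net of Section~\ref{sec:decidability}. Our proof of
Theorem~\ref{thm:rules} condenses its inductions into one minimal
counterexample. Data independence goes back to Wolper~\cite{Wolper86}, and the
restriction to differentiated executions was used for linearizability by
Abdulla et al.~\cite{AHHJR13}. Bouajjani, Enea and Wang~\cite{BEW17} carry the
approach of~\cite{BEEH15} over to priority queues, which we do not treat.

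The conditions behind our patterns have earlier sources. Gibbons and
Korach~\cite{GK97} check register executions by comparing, for pairs of values,
the intervals between the first return and the last call. These intervals give
our cores, and their comparison corresponds to P3. The patterns P1, P2, P4 and
P5 are forms of the four queue violations of Henzinger, Sezgin and
Vafeiadis~\cite{HSV13}, proved in full by Chakraborty et al.~\cite{CHSV15}.

The closest recent works give algorithms for checking a single execution, a
problem studied earlier by Gibbons, Bruno and Phillips~\cite{GBP02}. The stack
algorithm of Abdulla, Grahn, Jonsson, Krishna and Mishra~\cite{AGJKM25} splits
an execution at a time outside all cores, and removes values that can be pushed
first and popped last. Lemma~\ref{lem:cut}(c) and our stack case are these two
steps, applied to a minimal violation. Lee and Mathur~\cite{LM25} treat several
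objects by repeatedly removing a value whose removal preserves linearizability.
What we add is the use of one partition lemma for all four objects, which
replaces the verification of rules or algorithms, and the division of a stack
violation into two groups of values, which makes it recognizable by a finite
automaton.

\section{Conclusion}

The reduction from linearizability to reachability for queues, stacks,
registers and mutexes follows from an elementary analysis of minimal
violations. The automata are explicit and use three data values. The stack
differs from the other objects in that its automaton has to rely on executions
being completed. We leave open the exact complexity of verifying stacks with
unboundedly many threads.

\begin{thebibliography}{99}

\bibitem{AGJKM25}
P.~A. Abdulla, S.~Grahn, B.~Jonsson, S.~Krishna, and O.~S. Mishra.
Efficient linearizability monitoring.
In \emph{PLDI}, 2025. arXiv:2509.17795.

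\bibitem{AHHJR13}
P.~A. Abdulla, F.~Haziza, L.~Hol\'{\i}k, B.~Jonsson, and A.~Rezine.
An integrated specification and verification technique for highly concurrent
data structures. In \emph{TACAS}, 2013.

\bibitem{BEEH13}
A.~Bouajjani, M.~Emmi, C.~Enea, and J.~Hamza.
Verifying concurrent programs against sequential specifications.
In \emph{ESOP}, 2013.

\bibitem{BEEH15}
A.~Bouajjani, M.~Emmi, C.~Enea, and J.~Hamza.
On reducing linearizability to state reachability.
In \emph{ICALP}, 2015. Our references are to the full version,
arXiv:1502.06882.

\bibitem{BEW17}
A.~Bouajjani, C.~Enea, and C.~Wang.
Checking linearizability of concurrent priority queues.
In \emph{CONCUR}, 2017. arXiv:1707.00639.

\bibitem{CHSV15}
S.~Chakraborty, T.~A. Henzinger, A.~Sezgin, and V.~Vafeiadis.
Aspect-oriented linearizability proofs.
\emph{Logical Methods in Computer Science}, 11(1:20), 2015.

\bibitem{GBP02}
P.~B. Gibbons, J.~L. Bruno, and S.~Phillips.
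Black-box correctness tests for basic parallel data structures.
\emph{Theory of Computing Systems}, 35(4), 2002.

\bibitem{GK97}
P.~B. Gibbons and E.~Korach.
Testing shared memories.
\emph{SIAM Journal on Computing}, 26(4), 1997.

\bibitem{HSV13}
T.~A. Henzinger, A.~Sezgin, and V.~Vafeiadis.
Aspect-oriented linearizability proofs. In \emph{CONCUR}, 2013.

\bibitem{HW90}
M.~Herlihy and J.~M. Wing.
Linearizability: A correctness condition for concurrent objects.
\emph{ACM Transactions on Programming Languages and Systems}, 12(3), 1990.

\bibitem{LM25}
Z.~H. Lee and U.~Mathur.
Efficient decrease-and-conquer linearizability monitoring.
\emph{Proceedings of the ACM on Programming Languages}, 9(OOPSLA2), 2025.
arXiv:2410.04581.

\bibitem{Mayr84}
E.~W. Mayr.
An algorithm for the general Petri net reachability problem.
\emph{SIAM Journal on Computing}, 13(3), 1984.

\bibitem{Rackoff78}
C.~Rackoff.
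The covering and boundedness problems for vector addition systems.
\emph{Theoretical Computer Science}, 6, 1978.

\bibitem{Wolper86}
P.~Wolper.
Expressing interesting properties of programs in propositional temporal logic.
In \emph{POPL}, 1986.

\end{thebibliography}

\section{Appendix}

\subsection{A Family of Stack Violations}

For $n \geq 3$, let $e_n$ be the differentiated execution
\begin{align*}
  &\call\Put(1) \cdots \call\Put(n-1) \cdot \ret\Put(1)\\
  &\quad\cdot \call\Put(n) \cdot
    \prod_{k=2}^{n} \bigl(\ret\Put(k) \cdot \call\Get(k-1)\bigr)\\
  &\quad\cdot \ret\Get(1) \cdots \ret\Get(n-1)\\
  &\quad\cdot \call\Get(n) \cdot \ret\Get(n).
\end{align*}
Fig.~\ref{fig:stack} shows $e_3$. Renaming $n$ to $1$ and all other values to
$2$ gives P6, with the first line as $w_1$ and the last line as $w_3$. So
$e_n \not\sqsubseteq \Stack$. Happens-before in $e_n$ consists of the following
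pairs:
\begin{itemize}
\item $\Put(1)$ before $\Put(n)$,
\item $\Put(j)$ before $\Get(i)$ for $j \leq i+1$, and
\item $\Get(k)$ before $\Get(n)$ for $k < n$.
\end{itemize}

The appendix of~\cite{BEEH15} characterizes the violations of its rule
$R_{PushPop}$, which governs executions without $\Emp$ in which every pushed
value is popped. Apart from pops that are unmatched or happen before their
pushes, it requires some $\Get(x)$ to be covered by the cores of values $y$
such that $\Put(x)$ happens before $\Put(y)$. In $e_3$ the only candidates are
$x = 1$ and $y = 3$, and $\Get(1)$ is called before the core of $3$ begins. So
that characterization misses $e_3$. This remark concerns the arXiv version; we
have not examined the later journal version on this point.

\subsection{Proof of Proposition~\ref{prop:returns}}

Call $f$ a \emph{relaxation} of $e$ if it has the same operations and its
happens-before relation is contained in that of $e$. Write $N(x_1,\dots,x_m)$
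for $\Put(x_1)\cdots\Put(x_m)\,\Get(x_m)\cdots\Get(x_1)$. For $k < n$, the
legal sequence
\[
  \Put(k)\; N(1,\dots,k-1)\; N(n,k+1,\dots,n-1)\; \Get(k)
\]
respects every pair listed above except $\Get(k)$ before $\Get(n)$. Hence a
relaxation of $e_n$ that lacks this pair is linearizable.

For a differentiated execution $e$ without $\Emp$, let $\Impl(e)$ be the set of
renamings of relaxations of $e$. It is data independent, and it is linearizable
exactly when $e$ is. It is also closed under advancing calls and delaying
returns, as~\cite{BEEH15} assumes of implementations.
Applying~\eqref{eq:main} to $\Impl(e)$ shows that if $\Aut$ accepts a renaming
of $e$, then $e$ is not linearizable.

Choose $n \geq 3$ so that $n-1$ exceeds the number of states of $\Aut$.
By~\eqref{eq:main} for $\Impl(e_n)$, the automaton accepts a renaming $r(f)$ of
some relaxation $f$ of $e_n$. Then $f$ is not linearizable, so the returns of
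$\Get(1),\dots,\Get(n-1)$ all precede the call of $\Get(n)$ in $f$. Every other
call precedes these returns, as it does in $e_n$. Thus no call lies between the
first and the last of them.

An accepting run on $r(f)$ is in the same state just before two of these $n-1$
returns. The loop between the two positions consists of returns, and includes
the return of some $\Get(k)$ with $k < n$. Let $g$ be obtained from $f$ by
moving this loop to the end. The word without the loop is accepted. If the
language of $\Aut$ were closed under appending returns, then $r(g)$ would be
accepted too. But $g$ is a relaxation of $e_n$ in which $\Get(k)$ does not
happen before $\Get(n)$. So $g$ is linearizable, a contradiction.
\qed

\end{document}
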